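\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}

\title{On the semi-regularity of the Morse minimal set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Auslander and Glasner that the Morse
minimal set is semi-regular. It rests on a single product of idempotents, and
uses no description of the enveloping semigroup or of the automorphism group.
\end{abstract}

\maketitle

\section*{Introduction}

Auslander and Glasner \cite{AG} attach to a pointed minimal flow with Ellis
group $A<G$ its \emph{virtual automorphism group} $N_G(A)/A$. They call the flow
\emph{semi-regular} when all of this group is realized by automorphisms.
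Their principal example \cite[Theorem 5.1]{AG} is the Morse minimal set, which
is semi-regular and point distal without being distal.

Their proof is a case analysis of the minimal subsets of $X\times X$. It draws
on the structure of the Morse flow over the dyadic adding machine, and on the
determination of the minimal ideals and idempotents of its enveloping semigroup
(see \cite{St}). Kellendonk and Yassawi \cite{KY} found a second proof, valid
for all primitive aperiodic bijective substitutions, as an application of their
analysis of the enveloping semigroup through its Rees matrix form. In
\cite{KY26} they pursue this approach for systems whose singular fibres form
one orbit of the automorphism group.

The proof given here runs as follows. The Morse flow has a point $\mu$ which is
joined to its complement by two proximal pairs. Multiplying the corresponding
idempotents gives an element of $G$ which moves the point $u\mu$ and fixes every
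distal point. Hence a point with the same Ellis group as $u\mu$ is not distal,
and the non-distal points form just four orbits. This is carried out in Sections
\ref{sec-chain} and \ref{sec-Morse}, where the automorphism group and
coalescence come out as by-products. Section \ref{sec-bij}, which is not needed
for the Morse flow, recovers the semi-regularity theorem of \cite{KY} in the
same way.

The ingredients have appeared before. The two proximal pairs are classical
\cite{GH} and are pointed out in \cite[Remark 5.2]{AG}. Products of minimal
idempotents make up the ``little structure group'' of \cite{KY, KY26}, and the
fact that they act trivially off the singular fibres is used there. Our
contribution is to observe that one such product, tested at a non-distal base
point, is enough, so that neither the semigroup nor its structure group has to
be found.

\section{Notation and background}\label{sec-basic}

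Let $(X,T)$ be a minimal flow of a discrete group $T$. The semigroup $\beta T$
acts on $X$, and this action commutes with every endomorphism of the flow. Fix a
minimal left ideal $M\subset\beta T$ and an idempotent $u\in M$. Call a point
\emph{distal} if no other point is proximal to it. We use two textbook facts
(see \cite{A88}).

\begin{enumerate}
\item[(F1)] The set $G=uM$ is a group with identity $u$. It contains $upu$ for
every $p\in\beta T$, and it acts transitively on $uX=\{x\in X: ux=x\}$.
\item[(F2)] Two points $x,y\in X$ are proximal iff $vx=y$ for some idempotent
$v\in\beta T$. In particular every idempotent fixes every distal point.
\end{enumerate}

The \emph{Ellis group} of $x\in uX$ is its stabilizer $G_x=\{g\in G: gx=x\}$.
Given $x_0\in uX$ and $A=G_{x_0}$, the flow is \emph{semi-regular} if for every
$h\in N_G(A)$ some $\psi\in\Aut(X,T)$ satisfies $\psi x_0=hx_0$. Since
$G_{hx_0}=hAh^{-1}$, this means that every $y\in uX$ with $G_y=G_{x_0}$ is the
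image of $x_0$ under an automorphism.

For $x,y\in uX$ and $\psi\in\Aut(X,T)$, the relations $G_y\subseteq G_x$ and
$y=\psi x$ are unaffected when $(x,y)$ is replaced by $(gx,gy)$ with $g\in G$.
By (F1) we are therefore free to move the base point anywhere in $uX$.

When $T=\Z$, the ideal $M$ is disjoint from $\Z$, so $u$ is the limit of a net
of integers tending either to $+\infty$ or to $-\infty$. In a subshift,
$ux=uy$ whenever $x$ and $y$ agree on a half-line pointing in that direction.

\section{Chains of proximal pairs separate Ellis groups}\label{sec-chain}

\begin{lem}\label{chain}
Let $z_0,z_1,\dots,z_n$ be points of a minimal flow, each proximal to the next,
with $uz_0=z_0$ and $uz_n\ne z_0$. Then no distal point $y$ satisfies
$G_y\subseteq G_{z_0}$.
\end{lem}

\begin{proof}
Choose idempotents $v_i$ with $v_iz_{i-1}=z_i$, and put
$g=uv_n\cdots v_1u\in G$. Being a product of idempotents, $g$ fixes every distal
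point. But $gz_0=uz_n\neq z_0$.
\end{proof}

\section{Semi-regularity of the Morse flow}\label{sec-Morse}

Let $\theta$ be the substitution $0\mapsto01$, $1\mapsto10$. The Morse minimal
set $X\subset\{0,1\}^{\Z}$ consists of the sequences all of whose finite
subwords occur in the words $\theta^k(0)$. It is a minimal flow under the shift
$(Sx)(n)=x(n+1)$. Exchanging $0$ and $1$ is an automorphism $x\mapsto x'$. Let
$\Gamma$ be the group generated by this automorphism and $S$.

\begin{thm}\label{main}
If $x,y\in uX$ and $G_y\subseteq G_x$, then $y\in\Gamma x$. In particular the
Morse minimal set is semi-regular.
\end{thm}

Call $\theta^k(0)$ and $\theta^k(1)$ the \emph{$k$-blocks}; they differ at every
position. We recall that each point of $X$ can be cut into $k$-blocks in exactly
one way (see \cite{GH, Q}). More precisely,
\begin{equation}\label{cut}
X=\bigsqcup_{0\le r<2^k}S^r\theta^k(X),
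\end{equation}
a partition into closed sets which $S$ permutes cyclically. (Any five
consecutive symbols contain $00$ or $11$, and a cut between $1$-blocks must
separate these two equal symbols. This gives uniqueness for $k=1$, and one
iterates.)

The word $\theta^2(a)$ begins and ends with $a$, and every two-letter word $ab$
occurs in $\theta^3(0)$. So $X$ contains the four points
\[
[a.b]=\lim_{k\to\infty}\theta^{2k}(a).\theta^{2k}(b),
\]
where the dot precedes coordinate $0$. They are $\mu=[0.0]$, $\nu=[1.0]$,
$\mu'$ and $\nu'$. Note that
\begin{equation}\label{halves}
\nu(n)=\mu(n)\quad(n\ge0),\qquad \nu(n)=\mu'(n)\quad(n<0).
\end{equation}

The following description of the non-distal points is well known.

\begin{lem}\label{nondistal}
Every non-distal point of $X$ is a shift of one of the points $[a.b]$.
\end{lem}

\begin{proof}
Let $x$ be proximal to $y\ne x$. For each $k$ the two points lie in the same
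piece of \eqref{cut}, so they are cut into $k$-blocks at the same places. Let
$I_k\subset\Z$ be the interval occupied by the $k$-block containing coordinate
$0$. These intervals increase, and on each of them $x$ and $y$ agree everywhere
or nowhere. If their union were $\Z$, then $x$ and $y$ would differ at every
coordinate and could not be proximal. So one endpoint of $I_k$ is eventually
constant, that is, for some $m$ we have $S^mx\in\theta^k(X)$ for all $k$. The
blocks adjacent to this cut are determined by the letters $a=x(m-1)$ and
$b=x(m)$, and $S^mx=[a.b]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Moving the base point, we may assume that $x=u\mu$. By (F2) and \eqref{halves},
each of the points
\[
x,\quad \mu,\quad \nu,\quad \mu'
\]
is proximal to the next, and $u\mu'=x'\ne x$. By Lemma \ref{chain}, $y$ is not
distal, and by Lemma \ref{nondistal}, $y\in\Gamma\mu\cup\Gamma\nu$. Now
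\eqref{halves} shows that $u\nu$ equals $u\mu=x$ or $u\mu'=x'$, according as $u$
lies at $+\infty$ or at $-\infty$. Hence $y=uy\in\Gamma x$.
\end{proof}

The theorem also yields the further conclusions drawn in \cite[Section 5]{AG},
together with the classical description of the endomorphisms (see \cite{C}).

\begin{cor}
Every endomorphism of the Morse flow belongs to $\Gamma$. Thus the flow is
coalescent, and $N_G(A)/A\cong\Aut(X,S)=\Gamma\cong\Z\oplus\Z/2\Z$.
\end{cor}

\begin{proof}
For an endomorphism $\psi$ we have $\psi x_0\in uX$ and
$G_{x_0}\subseteq G_{\psi x_0}$. By the theorem $\psi$ agrees with an element of
$\Gamma$ at $x_0$, and hence everywhere by minimality. Sending $h\in N_G(A)$ to
the unique $\psi\in\Gamma$ with $\psi x_0=hx_0$ defines a homomorphism onto the
abelian group $\Gamma$, with kernel $A$. Finally, $S$ has infinite order by
\eqref{cut}, so $\Gamma\cong\Z\oplus\Z/2\Z$.
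\end{proof}

\section{Bijective substitution flows are semi-regular}\label{sec-bij}

A substitution $\theta$ of constant length $\ell$ on a finite alphabet is
\emph{bijective} if $\theta(a)$ and $\theta(b)$ differ at every position
whenever $a\neq b$. Assume that $\theta$ is primitive and that its minimal
subshift $X$ is infinite. Moss\'e's recognizability theorem
(\cite{Mo}; see also \cite[Chapter 5]{Q}) then says that \eqref{cut} holds with
$\ell$ in place of $2$.

\begin{thm}[Kellendonk and Yassawi \cite{KY}]
The flow $(X,S)$ of such a bijective substitution is semi-regular.
\end{thm}

\begin{proof}
Passing to a power, assume that each $\theta(a)$ begins and ends with $a$. For
every word $ab$ occurring in $X$ we have a $\theta$-fixed point $[a.b]$ as
before, and $\theta^kx\to[x(-1).x(0)]$ for all $x\in X$. These fixed points
make up $\bigcap_k\theta^k(X)$. Lemma \ref{nondistal} holds with the same proof.
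Suppose that $u$ lies at $+\infty$, the other case being its mirror image.

The point $\xi_b=u[a.b]$ does not depend on $a$. It is proximal to $[a.b]$, so
it lies in every $\theta^k(X)$ and has the form $[c.d]$. Here $d=b$, for
otherwise $[a.b]$ and $[c.d]$ would differ at every $n\geq0$, whereas
$u[a.b]=u[c.d]$. Thus the points $\xi_b$ are distinct and $\theta$-fixed, and
every non-distal point of $uX$ is a shift of one of them.

As $X$ is infinite, it contains words $ab$ and $ac$ with $b\neq c$. Take $\xi_b$
as the base point, and let $y\in uX$ satisfy $G_y=G_{\xi_b}$. Lemma \ref{chain},
applied to the chain $\xi_b,[a.b],[a.c]$, shows that $y$ is not distal. So
$y=S^n\xi_d$ for some $n$ and $d$, and $G_{\xi_d}=G_{\xi_b}$.

To compare $\xi_b$ with $\xi_d$ we use the self-similarity of $X$, as in
\cite{KY}. For $m\in\Z$ let $p_m\in\beta\Z$ be a cluster point of the sequence
$(m\ell^k)_k$, and put $g_m=up_mu$. For every letter $e$,
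\[
S^{m\ell^k}\xi_e=\theta^k(S^m\xi_e)\longrightarrow[\xi_e(m-1).\xi_e(m)],
\qquad\text{so}\qquad g_m\xi_e=\xi_{\xi_e(m)}.
\]
Therefore $\xi_e(m)=\xi_e(j)$ iff $g_j^{-1}g_m\in G_{\xi_e}$. Since
$G_{\xi_b}=G_{\xi_d}$, it follows that $\xi_d=\tau\xi_b$ for a permutation
$\tau$ of the alphabet, applied coordinatewise. Both points have orbit closure
$X$, so $\tau$ is an automorphism of $(X,S)$, and $y=S^n\tau\xi_b$.
\end{proof}

\section{A question}

Toeplitz flows are not semi-regular \cite[Section 4]{AG}, so the last theorem
does not extend to all primitive substitutions of constant length. Which of
these substitutions generate semi-regular flows?

\end{document}
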